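\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Reg}{Reg}

\begin{document}

\title[Multiplicity and blow-spherical equivalence]{Multiplicity and blow-spherical equivalence of complex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct arbitrarily many homogeneous hypersurfaces in $\C^4$, with one-dimensional singular sets and pairwise different degrees, which are semialgebraically blow-spherical homeomorphic. It follows that the multiplicity is a blow-spherical invariant of $k$-dimensional analytic germs in $\C^n$, $k<n$, exactly when $k\le 2$. For ambient subanalytic blow-spherical homeomorphisms, we prove an invariance theorem with no bound on the dimension of the singular set. Apart from four possible pairs of degrees, they preserve the degree of every irreducible homogeneous hypersurface in $\C^n$ whose projectivized singular set has Euler characteristic different from $n$.
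\end{abstract}

\maketitle

\section{Introduction}

Blow-spherical equivalence compares two germs through their spherical blowing-ups. L. Birbrair, A. Fernandes and V. Grandjean \cite{BFG} introduced it for subanalytic maps, and J. E. Sampaio \cite{S1} dropped the subanalyticity and applied it to complex analytic sets. The motivation is a problem of O. Zariski \cite{Z}:
\begin{enumerate}[leftmargin=*]
\item[]{\bf Question A.} Do two hypersurface germs in $\C^n$ with the same embedded topological type have the same multiplicity?
\end{enumerate}

The answer is positive for families of isolated singularities \cite{BP}, but counterexamples in $\C^4$ were recently announced \cite{OAI}. This adds interest to the following two questions from \cite{S1}, which are proved there to be equivalent.
\begin{enumerate}[leftmargin=*]
\item[]{\bf Question A1.} Do blow-spherical homeomorphic complex analytic germs in $\C^n$ have the same multiplicity?
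\item[]{\bf Question A2.} Is this so for homogeneous algebraic sets?
\end{enumerate}

For sets of dimension $k\le2$ the answer is positive, by \cite{S1} and \cite{BFS}. Birbrair, Fernandes, Sampaio and Verbitsky \cite{BFSV} found counterexamples of dimension three, and Fernandes, Jelonek and Sampaio \cite{FJS1} found counterexamples of each dimension $k\ge3$ in $\C^{2k}$. In contrast, homeomorphic homogeneous hypersurfaces with isolated singularities have the same degree \cite{FJS2}.

More is known for ambient homeomorphisms. Let $X\subset\C^n$ be an irreducible homogeneous hypersurface. Its degree is preserved if $\chi(\PP X)\ne n$, that is, if its Milnor fibre has nonzero Euler characteristic \cite{FS}. Theorem 5.4 of \cite{S1} gives the same conclusion when $\dim\Sing X\le1$, and Theorem 5.10 of \cite{S1} treats aligned singularities. Recently Sampaio \cite{S2} reached $\dim\Sing X\le2$. His proof needs the degrees of the singular strata, and in higher dimensions the topology of a cone does not determine its degree.

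In Section \ref{sec:A1} we answer Questions A1 and A2 in every dimension and codimension. Theorem \ref{thm:C4} gives arbitrarily many homogeneous hypersurfaces in $\C^4$, with one-dimensional singular sets and different degrees, which are semialgebraically blow-spherical homeomorphic. By the results above, both the ambient dimension and the dimension of the singular set are the smallest possible. So the answer is positive for $k$-dimensional sets in $\C^n$, $k<n$, if and only if $k\le2$ (Corollary \ref{cor:answer}). In particular, the ambient hypothesis cannot be removed from \cite[Theorem 5.4]{S1}.

Sections \ref{sec:invariants} and \ref{sec:mult} deal with ambient homeomorphisms, and allow singular sets of any dimension. Theorem \ref{thm:ambient} says that an ambient subanalytic blow-spherical homeomorphism preserves the degree of $X$ whenever
$$\chi(\PP\Sing X)\ne n,$$
except possibly for the pairs of degrees $\{3,5\}$, $\{5,7\}$, $\{4,8\}$ and $\{3,9\}$. This covers, for instance, every $X$ of degree at least $10$ whose singular set is a linear subspace. The proof avoids the degrees of the strata. It compares two constraints on the eigenvalues of the local monodromies, one from Reidemeister torsion and one from Hodge theory.

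We do not settle the ambient problem completely. Our theorem leaves open the case $\chi(\PP X)=\chi(\PP\Sing X)=n$, the four pairs above, and homeomorphisms which are not subanalytic.

\section{Preliminaries}

We write $\Sp$ for the unit sphere of $\C^n$ and $\pi\colon\C^n\setminus\{0\}\to\PP^{n-1}$ for the projection. For a homogeneous algebraic set $X$ we put $\PP X=\pi(X\setminus\{0\})$. Its link $X\cap\Sp$ is a circle bundle over $\PP X$, whose fibres we call Hopf circles, and its multiplicity $m(X,0)$ is its degree. Analytic germs are assumed to be pure dimensional. We use freely that $\chi=\chi_c$ for complex algebraic varieties, and $\int\cdot\,d\chi$ denotes the integral of a constructible function with respect to the Euler characteristic.

Let $\rho\colon\Sp\times[0,\infty)\to\C^n$ be given by $\rho(x,r)=rx$. The {\bf strict transform} of a set $X\subset\C^n$ is the closure of $\rho^{-1}(X\setminus\{0\})$. If $X$ is analytic, its part over $r=0$ is the link of the tangent cone $C(X,0)$.

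\begin{definition}
A homeomorphism $\varphi\colon(X,0)\to(Y,0)$ is {\bf blow-spherical} if $\rho^{-1}\circ\varphi\circ\rho$ extends to a homeomorphism of the strict transforms. We write $\nu_0\varphi$ for the induced map between the links of the tangent cones. We call $\varphi$ {\bf ambient} if it is given as a blow-spherical homeomorphism of $(\C^n,0)$ which sends $X$ onto $Y$.
\end{definition}

If $\varphi$ is subanalytic, then so is $\nu_0\varphi$. Subanalytic bi-Lipschitz homeomorphisms are blow-spherical \cite[Proposition 3.6]{S1}. Any homeomorphism $\phi$ between the links of two homogeneous sets gives the blow-spherical homeomorphism $z\mapsto\|z\|\phi(z/\|z\|)$.

\begin{lemma}[\cite{GL}]\label{lem:GL}
A homeomorphism between complex analytic sets sends irreducible components onto irreducible components.
\end{lemma}

\begin{lemma}[{\cite[Subsection 3.1]{S1}}]\label{lem:reduction}
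Let $\varphi\colon(X,0)\to(Y,0)$ be a blow-spherical homeomorphism of complex analytic germs. Then $\nu_0\varphi$ sends the link of each irreducible component $X_j$ of $C(X,0)$ onto the link of an irreducible component $Y_j$ of $C(Y,0)$. Moreover, there are positive integers $k_j$ such that $m(X,0)=\sum k_j\deg X_j$ and $m(Y,0)=\sum k_j\deg Y_j$.
\end{lemma}

We also need four results on manifolds.

\begin{lemma}\label{lem:manifolds}\
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item {\rm(\cite[Theorems 10.1 and 10.3]{FQ})} Let $W$ be a compact simply connected spin $4$-manifold, and let $Q\subset H_2(W;\Z)$ be a subgroup on which the intersection form is unimodular. Then $W$ is a topological connected sum $P\#E$, with $P$ closed and $H_2(P;\Z)=Q$.
\item {\rm(\cite[Theorem 0.7 and Proposition 0.8]{Bo})} Let $E,E'$ be compact oriented simply connected topological $4$-manifolds with connected boundaries and zero intersection forms. Every homeomorphism $\partial E\to\partial E'$ which preserves the orientations and the induced spin structures extends to a homeomorphism $E\to E'$.
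\item {\rm(\cite{Sm})} A closed simply connected smooth spin $5$-manifold with $H_2\cong\Z^b$ is diffeomorphic to the connected sum of $b$ copies of $S^2\times S^3$.
\item {\rm(Casson--Sullivan, see \cite{R})} Let $M\to M'$ be a homeomorphism of compact simply connected PL $5$-manifolds which is PL on the boundary. If $H^4(M,\partial M;\Z)$ has no $2$-torsion, then it is homotopic, relative to the boundary, to a PL homeomorphism.
\end{enumerate}
\end{lemma}

Boyer's theorem also asks for a compatible isometry and for equal Kirby--Siebenmann invariants. Both are automatic in (b), because $H_2(E)=H_2(\partial E)$ and the closed manifold $E\cup-E'$ is spin with signature zero.

\section{The answer to Questions A1 and A2}\label{sec:A1}

As in \cite{BFSV}, we use that different $4$-manifolds can carry the same circle bundle. To obtain surfaces in $\PP^3$ with different degrees and equal Betti numbers, we insert singular points which have the same link and different Milnor numbers.

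\subsection{Two surface singularities}
Consider
$$G_1=x^2+y^9+z^{18}\quad\text{and}\quad G_2=x^3+y^5+z^{15}.$$
Their Milnor numbers are $136$ and $112$. It is classical that their links are diffeomorphic \cite{M2}, but we must also keep track of a spin structure.

The regular part of an isolated surface singularity in $\C^3$ carries a nowhere zero holomorphic $2$-form. This form trivializes the canonical bundle, and so defines a spin structure on the link, which we call {\bf canonical}. It does not depend on the form, since two such forms differ by a unit of the local ring, and a unit has a square root.

\begin{lemma}\label{lem:spin}
The links of $G_1$ and $G_2$ have first homology $\Z^8$, and there is a diffeomorphism between them which preserves the orientations and the canonical spin structures.
\end{lemma}
\begin{proof}
Write $G=x^a+y^b+z^{ab}$. The action of $\C^*$ with weights $(b,a,1)$ is free on $V(G)\setminus\{0\}$. Thus $V(G)\setminus\{0\}$ is the complement of the zero section of a line bundle $H^{-1}$ over a smooth projective curve $C$. By normality, $H^0(C,H^k)$ is the part of weight $k$ of $\C[x,y,z]/(G)$. The section $z$ has exactly one zero, which is simple, so $\deg H=1$.

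The residue form $dx\wedge dy\wedge dz/dG$ has weight $a+b+1-ab=-6$ in both cases. It gives an isomorphism $K_C\cong H^6$, and the canonical spin structure is the pull-back of the theta characteristic $H^3$. So $C$ has genus $4$, the link is the circle bundle over $C$ with Euler number $-1$, and its first homology is $\Z^8$.

A basis of $H^0(C,H^3)$ is $\{z^3,yz\}$ for $G_1$ and $\{z^3,y\}$ for $G_2$. Hence both theta characteristics are even, and some orientation preserving diffeomorphism of the two curves identifies them \cite{At,J}. It lifts to an isomorphism of the circle bundles.
\end{proof}

\begin{proposition}\label{prop:surfaces}
Let $k,q,d$ be positive integers with $k\le q^3$ and $d>414q$, and let $0\le k'\le k$. There is an irreducible surface $V\subset\PP^3$ of degree $d$ with exactly $k$ singular points, all in $\C^3$, of which $k'$ are isomorphic to $V(G_1)$ and the others to $V(G_2)$. Moreover, $\Reg V$ is simply connected and $\pi_2(\Reg V)\to\pi_2(\PP^3)$ is onto.
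\end{proposition}
\begin{proof}
Choose a set $\Gamma\subset\{1,\dots,q\}^3$ of $k$ points and put $I=\bigcap_{p\in\Gamma}\mathfrak m_p^{138}$. For $u(t)=\prod_{j=1}^q(t-j)^{138}$, the ideal $I$ contains $u(x)$, $u(y)$ and $u(z)$. Modulo these three polynomials, every polynomial is congruent to one of degree less than $414q$. This has two consequences.

First, there is a polynomial $F$ of degree less than $414q$ whose $137$-jet at each $p\in\Gamma$ is the prescribed $G_i$, translated to $p$. Second, $I$ is generated in degrees at most $414q$. The elements of $I$ of degree at most $414q$ include $u(x)^3$, $u(y)^3$ and $u(z)^3$, so, as forms of degree $414q$, they have no common zero in $\PP^3\setminus\Gamma$.

Since $d>414q$, the linear system of degree $d$ spanned by $F$ and the elements of $I$ of degree at most $d$ embeds $\PP^3\setminus\Gamma$ in a projective space. Let $V$ be a general member. It is smooth outside $\Gamma$ by Bertini's theorem. It has the prescribed singularities, because a germ with Milnor number $\mu$ is $(\mu+1)$-determined. Having only isolated singularities, it is irreducible.

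By the Lefschetz theorem for general hyperplane sections of smooth quasi-projective varieties \cite[Part II, \S1.2]{GM2}, the map $\pi_i(V\setminus\Gamma)\to\pi_i(\PP^3\setminus\Gamma)=\pi_i(\PP^3)$ is bijective for $i=1$ and onto for $i=2$.
\end{proof}

\subsection{Hypersurfaces in $\C^4$}

\begin{theorem}\label{thm:C4}
For every $r\ge2$ there are $r$ irreducible homogeneous hypersurfaces in $\C^4$, with one-dimensional singular sets and pairwise different degrees, any two of which are related by a semialgebraic blow-spherical homeomorphism.
\end{theorem}
\begin{proof}
A smooth surface of degree $d$ in $\PP^3$ has Euler characteristic $\chi_d=d^3-4d^2+6d$, which is divisible by $24$ when $12\mid d$. For a large integer $t$ and $j=1,\dots,r$, put
$$d_j=12(t+j),\qquad k_j=(\chi_{d_j}-\chi_{d_1})/24,\qquad k=k_r.$$
Since $k=O(t^2)$, Proposition \ref{prop:surfaces} gives surfaces $V_j$ of degree $d_j$ with $k_j$ points of type $G_1$ and $k-k_j$ points of type $G_2$. Then
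$$\chi(V_j)=\chi_{d_j}-136k_j-112(k-k_j)=\chi_{d_1}-112k$$
does not depend on $j$. Let $V$ and $V'$ be two of these surfaces, and let $L$ and $L'$ be the links of their affine cones. It suffices to find a semialgebraic homeomorphism $L\to L'$. Primes will denote the objects attached to $V'$.

Take small closed conic neighbourhoods of the singular points of $V$. In a semialgebraic triangulation, join them in a chain by $k-1$ thin $1$-handles contained in $\C^3$. The union $N$ is contractible. Its boundary is the connected sum of the $k$ links, so $H_1(\partial N;\Z)$ is free.

The degree $d$ of $V$ is even, so the square root $\mathcal O((d-4)/2)$ of the canonical bundle is a spin structure on $\Reg V$. It induces the canonical spin structure on each link. By Lemma \ref{lem:spin}, PL approximation in dimension three and the disc theorem, there is a semialgebraic homeomorphism $N\to N'$ which preserves the orientation and the spin structure of the boundary. We use it to identify $N$ with $N'$.

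Let $W$ be the closure of $V\setminus N$. It is a compact spin $4$-manifold. Since arcs have codimension three, Proposition \ref{prop:surfaces} shows that $W$ is simply connected and that the hyperplane class $h$ takes the value $1$ on some element of $H_2(W;\Z)$.

\smallskip\noindent{\bf Claim 1.} There are decompositions $V\cong P\#R$ and $V'\cong P'\#R$, with the same space $R\supset N$, such that $P$ and $P'$ are closed simply connected spin topological manifolds with $b_2(P)=b_2(P')$. The hyperplane classes vanish on $R$ and are primitive on $P$ and $P'$.

\smallskip
Consider the exact sequence, with integer coefficients,
$$0\to H_2(\partial W)\to H_2(W)\to H_2(W,\partial W)\to H_1(\partial W)\to0.$$
It shows that $H_2(\partial W)$ is the radical of the intersection form. The form is unimodular on the quotient, because $H_1(\partial W)$ is free. Let $\eta\in H_2(W)$ be the dual of $h\in H^2(V)=H^2(W,\partial W)$. It has intersection number $1$ with some class, so it is primitive modulo the radical. Hence the radical has a complement $Q$ which contains $\eta$.

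By Lemma \ref{lem:manifolds}(a), $W=P\#E$ with $H_2(P)=Q$, and $E$ is simply connected with zero intersection form. Put $R=N\cup E$. Since $\eta\in Q$, the class $h$ vanishes on $R$ and is primitive on $P$. By Lemma \ref{lem:manifolds}(b), the identity of $N$ extends to a homeomorphism $R\to R'$. By the topological disc theorem, we may assume that it matches the balls used in the connected sums. Finally, $\chi(V)=\chi(V')$ gives $b_2(P)=b_2(P')$. This proves the claim.

\smallskip
Let $R_0$ be $R$ minus the interior of the ball $D^4$ of the connected sum. The bundles $L$ and $L'$ are trivial over $R_0$. As $N$ is contractible, we can choose trivializations which extend the semialgebraic ones given over $N$ by the affine chart. Thus $L$ is obtained from a circle bundle $\widehat P\to P$, with primitive Euler class, by replacing $D^4\times S^1$ with $R_0\times S^1$. The same holds for $L'$.

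\smallskip\noindent{\bf Claim 2.} There is a homeomorphism $\widehat P\to\widehat P'$ which is the identity on $D^4\times S^1$.

\smallskip
The manifold $\widehat P$ is simply connected, and $H_2(\widehat P;\Z)$ is free of rank $b_2(P)-1$, by the Gysin sequence. Since $H^4(\widehat P,D^4\times S^1;\Z/2)=0$, the standard smooth structure near $D^4\times S^1$ extends to $\widehat P$ \cite{KS}. The topological tangent bundle of $\widehat P$ is the sum of the pull-back of that of $P$ and a trivial line. So $\widehat P$ is spin, and on $D^4\times S^1$ its unique spin structure is the one given by the product framing.

By Lemma \ref{lem:manifolds}(c) there is a diffeomorphism $\widehat P\to\widehat P'$. We can take it to preserve orientations, since connected sums of copies of $S^2\times S^3$ admit reflections. Any two embedded circles in a simply connected $5$-manifold are isotopic. The two classes of oriented normal framings of such a circle are distinguished by the spin structure. Hence the two embeddings of $D^4\times S^1$ are ambient isotopic, which proves the claim.

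\smallskip
We obtain a homeomorphism $L\to L'$ which is the identity on $N\times S^1$. It restricts to a homeomorphism $M\to M'$ between the circle bundles over $W$ and $W'$, which is semialgebraic on the boundary. Triangulate $M\cup_\partial M'$ semialgebraically, with $M$ and $M'$ as subcomplexes. By the uniqueness of such triangulations \cite{SY}, $M$ and $M'$ become PL manifolds. They are simply connected, and $H^4(M,\partial M;\Z)\cong H_1(M;\Z)=0$. Lemma \ref{lem:manifolds}(d) gives a PL homeomorphism $M\to M'$ with the same boundary values. Together with the identity of $N\times S^1$, it defines a semialgebraic homeomorphism $L\to L'$.
\end{proof}

\begin{corollary}\label{cor:answer}
Let $1\le k<n$. Questions A1 and A2 have a positive answer for sets of dimension $k$ in $\C^n$ if and only if $k\le2$. The same is true if the homeomorphisms are required to be subanalytic.
\end{corollary}
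\begin{proof}
Let $k\le2$. An irreducible cone of dimension one is a line. For an irreducible cone $X$ of dimension two, the torsion subgroup of $H^2(X\setminus\{0\};\Z)$ has order $\deg X$ \cite{BFS}. So Lemma \ref{lem:reduction} gives the invariance of the multiplicity.

For $k\ge3$, multiply the cones of Theorem \ref{thm:C4} by $\C^{k-3}$ and place them in $\C^{k+1}\subset\C^n$. The product of a radial homeomorphism with the identity is again radial, hence blow-spherical.
\end{proof}

\section{Ambient invariants of homogeneous hypersurfaces}\label{sec:invariants}

In this section $n\ge3$, and $f,g$ are irreducible homogeneous polynomials on $\C^n$ of degrees $d,e$. We put $L_f=V(f)\cap\Sp$ and $U_f=\PP^{n-1}\setminus\PP V(f)$, and we fix a homeomorphism $\phi\colon\Sp\to\Sp$ with $\phi(L_f)=L_g$.

\subsection{Euler characteristics and local monodromies}
For cones with smooth base, the following lemma is contained in \cite[Theorem 2.4]{FJS2}. Intersection cohomology gives the version we need.

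\begin{lemma}\label{lem:euler}
Let $\alpha,\beta$ be constructible functions on $\PP^{n-1}$ such that $\alpha\circ\pi=\beta\circ\pi\circ\phi$ on $\Sp$. Then $\int\alpha\,d\chi=\int\beta\,d\chi$.
\end{lemma}
\begin{proof}
Extend $\phi$ radially. We use Noetherian induction on the closure of $\{\alpha\ne0\}$. Let $W$ be one of its irreducible components. By Lemma \ref{lem:GL}, $\phi(\pi^{-1}W)=\pi^{-1}W'$ for an irreducible variety $W'$.

Let $\iota_W(x)$ be the Euler characteristic of the stalk at $x$ of the intersection complex of $W$, normalized to be $1$ at smooth points. This complex is a topological invariant \cite{GM1}, so $\iota_W\circ\pi=\iota_{W'}\circ\pi\circ\phi$. The Gysin sequence and the hard Lefschetz theorem \cite{BBD} give
$$\dim IH^i(\pi^{-1}W)=\dim IH^i(W)-\dim IH^{i-2}(W)\qquad(i\le\dim W).$$
With Poincar\'e duality, this shows that $W$ and $W'$ have the same intersection Betti numbers. Hence $\int\iota_W\,d\chi=\int\iota_{W'}\,d\chi$. Now apply the induction hypothesis to $\alpha-a\iota_W$ and $\beta-a\iota_{W'}$, where $a$ is the generic value of $\alpha$ on $W$.
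\end{proof}

Let $\mu\colon Y\to\PP^{n-1}$ be an embedded resolution of $\PP V(f)$ which is an isomorphism over $U_f$. Write $\mu^*\PP V(f)=\sum N_jD_j$ and $D_j^\circ=D_j\setminus\bigcup_{i\ne j}D_i$. For an integer $N\ge1$ and $c\in\R$, define
\begin{equation}\label{eq:def}
a_N=\sum_{N_j=N}\chi(D_j^\circ),\quad J(c)=\sum_{Nc\in\Z}a_N,\quad B(c)=\sum_Na_N\Big(\{Nc\}-\frac12\Big),
\end{equation}
where $\{\cdot\}$ is the fractional part. The function $J$ determines the numbers $a_N$, by descending induction on $N$.

Let $F_x$ be the Milnor fibre of $\PP V(f)$ at $x$, and let $H^i(F_x)_\lambda$ be the generalized eigenspace of its monodromy for $\lambda=\exp(2\pi ic)$. Integrating A'Campo's formula \cite{A2} over $\PP V(f)$, we obtain
\begin{equation}\label{eq:acampo}
J(c)=\int_{\PP V(f)}\sum_i(-1)^i\dim H^i(F_x)_\lambda\ d\chi(x).
\end{equation}
In the same way, $a_1$ is the integral of the Lefschetz number of the local monodromy. This number is $1$ at smooth points and $0$ at singular points \cite{A1}. Therefore
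\begin{equation}\label{eq:a1}
a_1=\chi(\Reg\PP V(f))=n-\chi(U_f)-\chi(\PP\Sing V(f)).
\end{equation}

Since $f$ is irreducible, $f/|f|$ induces an isomorphism $H_1(\Sp\setminus L_f;\Z)\cong\Z$. So the maximal abelian covering of $\Sp\setminus L_f$ is
$$\Omega_f=\{(z,t)\in(\Sp\setminus L_f)\times\R;\ f(z)=|f(z)|\exp(2\pi it)\},$$
and its deck group is generated by $T(z,t)=(z,t+1)$. Let $\kappa\colon\Omega_f\to\Sp$ be the projection and put $\Psi_f=\bigoplus_i(R^i\kappa_*\C)|_{L_f}$. The stalk of $\Psi_f$ at $z$ is $H^*(F_{\pi(z)})$, and $T$ acts on it as the monodromy.

The Hopf flow lifts to the flow $(z,t)\mapsto(\exp(2\pi i\theta)z,t+d\theta)$, which is $T^d$ at $\theta=1$. Hence the monodromy of $\Psi_f$ along a Hopf circle is $T^{\pm d}$. The homeomorphism $\phi$ lifts to the maximal abelian coverings. So it identifies $\Psi_f$ with $\Psi_g$, and $T$ with $T^{\pm1}$. The signs will play no role.

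\begin{proposition}\label{prop:aN}
The numbers $a_N$ are the same for $f$ and $g$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:euler} to the integrand in \eqref{eq:acampo}, and note that $J(c)=J(-c)$.
\end{proof}

\subsection{A constraint from Reidemeister torsion}
The next argument is modelled on the classification of lens spaces (see \cite{M1}). It is the only place where subanalyticity is needed.

\begin{proposition}\label{prop:torsion}
Suppose that $\phi$ is subanalytic. If $J(c)\ne0$, then $(d+e)c\in\Z$ or $(d-e)c\in\Z$.
\end{proposition}
\begin{proof}
Put $L^0=L_f$, and let $L^{j+1}$ be the set of points of $L^j$ near which $\Psi_f|_{L^j}$ is not locally constant. Pull back to $L_f$ an algebraic Whitney stratification of $\PP V(f)$ with connected strata. The local trivializations of $(\Sp,L_f)$ along the strata lift to $\Omega_f$, so they trivialize $\Psi_f$. Hence $L^{j+1}$ is a closed union of strata, nowhere dense in $L^j$. Moreover, $\phi$ sends this filtration to the corresponding filtration of $L_g$.

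Let $S$ be a connected component of some $L^j\setminus L^{j+1}$. Then $S$ and $\phi(S)$ are the Hopf bundles over locally closed algebraic sets $Z$ and $Z'$, and $\chi(Z)=\chi(Z')$ by Lemma \ref{lem:euler}. Put $\lambda=\exp(2\pi ic)$. By \eqref{eq:acampo}, we can choose $S$ such that $\chi(Z)\ne0$ and the generalized $\lambda$-eigenspace of $T$ in the local system $\Psi_f|_S$ is not zero.

Let $\mathcal M$ be an irreducible local subsystem of this eigenspace, and let $r$ be its rank. The fibre of a principal circle bundle is central in the fundamental group. So the fibres of $S\to Z$ and of $S\to Z'$ act on $\mathcal M$ by scalars, namely $u=\lambda^{\pm d}$ and $v=\lambda^{\pm e}$. It suffices to prove that $|1-u|=|1-v|$.

If $u\ne1$, then $H_c^*(S,\mathcal M)=0$ by the Leray spectral sequence. If $u=1$, then $\mathcal M$ descends to $Z$, where its compactly supported cohomology has Euler characteristic $r\chi(Z)\ne0$. By the Gysin sequence, the lowest nonzero group injects into $H_c^*(S,\mathcal M)$. The same holds for $v$, so $u=1$ if and only if $v=1$.

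Assume now that $u,v\ne1$. We tensor $\mathcal M$ with the positive character $|\det\mathcal M|^{-1/r}$, which does not change $u$ and $v$, and we fix a flat norm on its determinant.

By a cell structure on $S$ we mean a finite partition into subanalytic sets homeomorphic to open balls, such that for each $i$ the union of the cells of dimension at most $i$ is closed in $S$. It gives a cochain complex $C^i=\bigoplus_{\dim\sigma=i}\mathcal M(\sigma)$ which computes $H_c^*(S,\mathcal M)=0$. Each $\det C^i$ has a norm, so the absolute value $\tau>0$ of the torsion of this complex is defined.

The number $\tau$ does not depend on the cell structure. Indeed, two cell structures have a common refinement, by the subanalytic triangulation theorem. Filter the complex of a refinement by the skeleta of the coarser structure. The graded pieces are sums of complexes $C^*(\sigma;\Z)\otimes\mathcal M(\sigma)$, where $C^*(\sigma;\Z)$ is a based integral complex whose cohomology is $\Z$, in degree $\dim\sigma$. These have torsion $\pm1$, and the algebraic subdivision theorem \cite[Theorem 5.2]{M1} applies.

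Take a semialgebraic triangulation of $\PP^{n-1}$ compatible with $Z$ and with the coordinate hyperplanes. Over each open simplex $\sigma\subset Z$ the Hopf bundle has a semialgebraic section, which divides the preimage of $\sigma$ into two cells. This gives a cell structure on $S$. Its complex is filtered by $\dim\sigma$, with one graded piece $\C^r\xrightarrow{\,u-1\,}\C^r$ for each $\sigma$. With the convention that this piece has torsion $|1-u|^r$ when $\dim\sigma=0$, we get $\tau=|1-u|^{r\chi(Z)}$.

Since $\phi$ is subanalytic, the same construction over $Z'$ gives another cell structure on $S$. Hence $\tau=|1-v|^{r\chi(Z')}$. As $\chi(Z)=\chi(Z')\ne0$, we conclude that $|1-u|=|1-v|$.
\end{proof}

\subsection{A constraint from Hodge theory}
The Riemann--Roch computation below is familiar from the study of determinants of periods (see, for example, \cite{Fr}).

\begin{proposition}\label{prop:hodge}
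If exactly one of the numbers $dc$ and $ec$ is an integer, then $\chi(U_f)=\chi(U_g)=0$ and $B(c)=0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:euler} and Proposition \ref{prop:aN}, we have $\chi(U_f)=\chi(U_g)$ and the statement is symmetric in $f$ and $g$. So assume that $dc\in\Z$, $ec\notin\Z$ and $0<c<1$, and put $\lambda=\exp(2\pi ic)$.

Consider the rank one local systems on $\Sp\setminus L_g$ whose monodromy around a meridian is $\lambda^{\pm1}$. They have monodromy $\lambda^{\pm e}\ne1$ along the Hopf circles, so they are acyclic. By means of $\phi$, the analogous local systems on $\Sp\setminus L_f$ are acyclic too. Since $\lambda^d=1$, these descend to $U_f$, and the descended systems are acyclic by the Gysin sequence. In particular, $\chi(U_f)=0$.

Put $D=\sum D_j$ and
$$\mathcal N=\mu^*\mathcal O(-dc)\otimes\mathcal O_Y\Big(\sum\lfloor cN_j\rfloor D_j\Big).$$
This line bundle is the logarithmic extension, with residues $\{cN_j\}$, of one of the two local systems on $U_f$. The spectral sequence with terms $H^q(Y,\Omega^p_Y(\log D)\otimes\mathcal N)$ converges to the cohomology of that local system and degenerates at $E_1$ \cite[Theorem 3.2]{EV}. Hence $\chi(Y,\Omega_Y^p(\log D)\otimes\mathcal N)=0$ for all $p$.

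Let $k=n-1$, and let $\gamma_i$ and $\xi_i$ be the Chern classes and the Chern roots of $T_Y(-\log D)$. Then
\begin{align*}
\sum_p(-1)^pp\,{\rm ch}\,\Omega_Y^p(\log D)&=-\sum_i\exp(-\xi_i)\prod_{j\ne i}(1-\exp(-\xi_j))\\
&=-\gamma_{k-1}+\tfrac12(k\gamma_k+\gamma_1\gamma_{k-1}).
\end{align*}
Moreover, ${\rm ch}(\mathcal N)\,{\rm td}(Y)=1-\sum\{cN_j\}D_j+\frac12(\gamma_1+D)+\cdots$. The Hirzebruch--Riemann--Roch theorem gives
$$0=\frac k2\int_Y\gamma_k+\sum_j\Big(\{cN_j\}-\frac12\Big)\int_{D_j}\gamma_{k-1}.$$
By the logarithmic Gauss--Bonnet formula, $\int_Y\gamma_k=\chi(U_f)=0$. The restriction of $T_Y(-\log D)$ to $D_j$ is an extension of the logarithmic tangent bundle of $D_j$ by a trivial line bundle, so $\int_{D_j}\gamma_{k-1}=\chi(D_j^\circ)$. Thus $B(c)=0$.
\end{proof}

\section{Invariance of the multiplicity}\label{sec:mult}

\subsection{An arithmetic lemma}

\begin{lemma}\label{lem:arith}
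Let $d>e\ge3$ be integers. Let $(a_N)_{N\ge1}$ be integers, almost all zero, and define $J$ and $B$ as in \eqref{eq:def}. Suppose that
\begin{enumerate}[label={\rm(\roman*)}]
\item $J(c)=0$ unless $(d+e)c\in\Z$ or $(d-e)c\in\Z$;
\item $B(c)=0$ whenever exactly one of $dc$ and $ec$ is an integer.
\end{enumerate}
If $a_1\ne0$, then $(d,e)$ is $(5,3)$, $(7,5)$, $(8,4)$ or $(9,3)$.
\end{lemma}
\begin{proof}
Write $m=\gcd(d,e)$, $d=mp$, $e=mq$, $s=p+q$ and $\zeta=\exp(2\pi i/m)$. The function $B$ has constant slope between its discontinuities, and it drops by $J(c)$ at $c$. Hence
$$B^*(x)=\sum_{u\bmod m}\zeta^uB\Big(\frac{x+u}m\Big)$$
also has a constant slope, which we write as $pq\theta$, and $\theta=0$ if $m>1$. At $x$ it drops by $J^*(x)=\sum_u\zeta^uJ((x+u)/m)$. By (i), $J^*(x)=0$ unless $sx\in\Z$ or $(p-q)x\in\Z$. By (ii), $B^*(x)=0$ whenever exactly one of $px$ and $qx$ is an integer.

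For fixed $N$ and $x$, the residues $u$ with $N(x+u)/m\in\Z$ form either the empty set or a coset of a subgroup of order $\gcd(N,m)$. So only the integers $N$ prime to $m$ contribute to $J^*$, and
$$J^*(x)=\zeta^{-x}A(x),\quad\text{where}\quad A(x)=\sum_{\gcd(N,m)=1,\ Nx\in\Z}a_N.$$
The integer $A(x)$ depends only on the denominator of $x$. It vanishes unless this denominator is prime to $m$, and then $\zeta^{-x}$ is defined by reducing $x$ modulo $m$. If $A\equiv0$, then $a_N=0$ for all $N$ prime to $m$, and in particular $a_1=0$.

For $0<r<s$, choose $x_r\in\frac1s\Z$ with $\{px_r\}=r/s$. Then $\{qx_r\}=1-r/s$ and $A(x_r)=A(r/s)$. Let $I_r$ be the component of $\R\setminus(\frac1p\Z\cup\frac1q\Z)$ which contains $x_r$. The distances from $x_r$ to its ends are
$$\frac1s\min\Big(\frac rp,\frac{s-r}q\Big)\quad\text{and}\quad\frac1s\min\Big(\frac{s-r}p,\frac rq\Big).$$
If $r\ne p,q$, each minimum is attained only once, so $B^*$ vanishes at both ends. The length of $I_r$ is $r/(pq)$ for $r<q$, and it is $1/p$ for $q<r<p$.

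A point $x\in I_r$ satisfies $(p-q)x\in\Z$ exactly when $\{px\}=\{qx\}$. There is no such point if $r<q$. If $q<r<p$ there is exactly one, say $y_r$, and
\begin{equation}\label{eq:y}
\{py_r\}=\frac{p-r}{p-q},\qquad s(y_r-x_r)=2\,\frac{p-r}{p-q}-1.
\end{equation}
In particular, $A(y_r)=A\big(\frac{p-r}{p-q}\big)$. Between two zeros of $B^*$, the total drop equals the slope times the length. Applying this to $I_r$ and to $(-1/p,1/p)$, we obtain
\begin{align}
J^*(x_r)&=r\theta&&(0<r<q),\label{eq:E1}\\
J^*(x_r)+J^*(y_r)&=q\theta&&(q<r<p),\label{eq:E2}\\
J^*(0)+J^*(1/s)+J^*(-1/s)&=2q\theta.\label{eq:E3}
\end{align}
For $2r=s$ the two points in \eqref{eq:E2} coincide and are counted once. So $A(1/2)=0$ when $s$ is even and $\theta=0$.

Consider the statement
\begin{equation}\label{eq:star}
A\big(k/(p-q)\big)=0\quad\text{for }0<k<p-q.\tag{$*$}
\end{equation}
If $\theta=0$ and \eqref{eq:star} holds, then $A(r/s)=0$ for $0<r<s$, $r\ne p,q$. If in addition $A(1/s)=0$, then \eqref{eq:E3} gives $A\equiv0$.

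\smallskip\noindent{\bf Case 1:} $m\ge3$, or $m=2$ and $s$ is even.

Here $\theta=0$. To prove \eqref{eq:star}, suppose that $A(1/N)\ne0$ for a divisor $N\ge3$ of $p-q$. Let $\ell$ be an odd prime factor of $m$ if there is one, and let $\ell=2$ otherwise.

Given $0<k<N$ prime to $N$, take $r$ with $\frac{p-r}{p-q}=\frac kN$. By \eqref{eq:E2}, both $x_r$ and $y_r$ have denominators prime to $m$, and $\zeta^{y_r-x_r}$ is rational. Thus $2(y_r-x_r)\equiv0\pmod m$. Under the hypothesis of this case, it follows that $s(y_r-x_r)\equiv0\pmod\ell$. By \eqref{eq:y}, $2k\equiv N\pmod\ell$.

For $\ell=2$ this is impossible, since $N$ is prime to $m$. For $\ell$ odd it is also impossible, since two of the possible values of $k$ differ by $1$, $2$ or $4$. They are $1$ and $2$ if $N$ is odd, $N/2\pm1$ if $4\mid N$, and $N/2\pm2$ otherwise. This proves \eqref{eq:star}.

Since $a_1\ne0$, we must have $A(1/s)\ne0$. Then $s$ is prime to $m$, so $m\ge3$. Also $p$ and $q$ are the only units modulo $s$, so $s\in\{3,4,6\}$. By \eqref{eq:E3}, $\zeta^{1/s}+\zeta^{-1/s}$ is rational, so $m\in\{3,4,6\}$. Therefore $(m,s)$ is $(4,3)$ or $(3,4)$, and $(d,e)$ is $(8,4)$ or $(9,3)$.

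\smallskip\noindent{\bf Case 2:} $m\le2$ and $s$ is odd.

If $m=1$, then $q\ge3$, and \eqref{eq:E1} together with $A(1/s)=A(2/s)$ gives $\theta=0$. So for both values of $m$ we have $\theta=0$ and $q\ge2$, and \eqref{eq:E1} gives $A(1/s)=0$.

For a divisor $N>1$ of $p-q$, take $r$ with $s-2r=(p-q)/N$. Then $r$ is prime to $s$, and $\frac{p-r}{p-q}=\frac{(N+1)/2}N$ has denominator $N$. By \eqref{eq:E2}, $A(1/N)=0$. So \eqref{eq:star} holds and $A\equiv0$, a contradiction.

\smallskip\noindent{\bf Case 3:} $m=1$ and $s$ is even.

Write $s=2P$ and $p-q=2Q$. Then $P$ and $Q$ are coprime, and $q=P-Q\ge3$ is odd. Equation \eqref{eq:E2} gives
\begin{equation}\label{eq:E4}
A\Big(\frac{P-t}{2P}\Big)+A\Big(\frac12+\frac t{2Q}\Big)=q\theta\qquad(0<t<Q).
\end{equation}

We first show that $\theta=0$ implies $A\equiv0$. By \eqref{eq:E1}, $A(r/s)=0$ whenever $\gcd(r,s)<q$. The denominator of $\frac12+x$ depends only on that of $x$. So, to obtain \eqref{eq:star}, it suffices to prove that $A(\frac12+\frac1N)=0$ for each divisor $N\ge3$ of $2Q$.

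Take $t=2Q/N$. The number $\gcd(P-t,2P)$ divides $2\gcd(t,P)$, which divides $4$. So \eqref{eq:E4} gives the result, unless $q=3$ and this number is $4$. In that case $Q$ and $N$ are odd and $P\equiv t\equiv2\pmod4$. Also $3\nmid Q$, so $N\ge5$ and $2t<Q$. Since $\gcd(P-2t,2P)=2$, we can use \eqref{eq:E4} with $2t$ in place of $t$.

Thus $\theta\ne0$. Suppose that $q\ge5$. By \eqref{eq:E1} and the equality $A(r/s)=A(\gcd(r,s)/s)$, every positive $r<q$ divides $s$. So $6\mid P$ and $Q$ is prime to $6$. If $Q\ge5$, then \eqref{eq:E4} for $t=1$ and $t=3$ gives $\theta+A(1/Q)=3\theta+A(1/Q)$, which is false. Hence $Q=1$ and $q-1$ divides $s=2q+2$. This gives $(d,e)=(7,5)$.

Finally, suppose that $q=3$. Let $B_0(c)$ be the sum of $\{Nc\}-\frac12$ over $N=P,Q,2P,2Q$. It satisfies (i), and its slope is $3p$. It also satisfies (ii): for $c\in\frac1p\Z\setminus\Z$ its terms cancel in the pairs $(P,Q)$ and $(2P,2Q)$, and for $c\in\frac13\Z\setminus\Z$ they cancel in the pairs $(P,2P)$ and $(Q,2Q)$. The number $\theta=A(1/s)$ is an integer, and $B-\theta B_0$ has slope zero. By what we have just proved, all its coefficients vanish. So $a_1\ne0$ forces $Q=1$, that is, $(d,e)=(5,3)$.
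\end{proof}

\subsection{Multiplicity of hypersurfaces with singular set of any dimension}

\begin{theorem}\label{thm:ambient}
Let $f,g$ be irreducible homogeneous polynomials on $\C^n$, and let $\varphi\colon(\C^n,V(f),0)\to(\C^n,V(g),0)$ be a subanalytic blow-spherical homeomorphism. If $\chi(\PP\Sing V(f))\ne n$, then either $\deg f=\deg g$, or $\{\deg f,\deg g\}$ is one of
$$\{3,5\},\quad\{5,7\},\quad\{4,8\},\quad\{3,9\}.$$
\end{theorem}
\begin{proof}
For $n\le2$ both polynomials are linear, so let $n\ge3$. We apply Section \ref{sec:invariants} to $\phi=\nu_0\varphi$. Suppose that the degrees are different. Proposition \ref{prop:hodge}, with $c$ the inverse of the larger degree, gives $\chi(U_f)=\chi(U_g)=0$. Then $a_1\ne0$ by \eqref{eq:a1}. By Proposition \ref{prop:aN} this condition is symmetric in $f$ and $g$, so we may assume that $d=\deg f>e=\deg g$.

Since $\chi(U_g)=0$, we have $e\ne1$. If $e=2$, the same equality shows that the quadric $g$ has even rank, so all its local monodromies are trivial. By \eqref{eq:acampo}, $a_N=0$ for $N>1$. Then $B(1/d)=a_1(\frac1d-\frac12)\ne0$, which contradicts Proposition \ref{prop:hodge}.

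Hence $e\ge3$. Propositions \ref{prop:torsion} and \ref{prop:hodge} give the hypotheses of Lemma \ref{lem:arith}, and the theorem follows.
\end{proof}

\begin{corollary}
Let $f$, $g$ and $\varphi$ be as in the first sentence of Theorem \ref{thm:ambient}, with $\deg f\ge10$. Then $\deg f=\deg g$ in each of the following cases:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\Sing V(f)$ is a linear subspace;
\item $\PP V(f)$ is invariant under a linear action of $\C^*$ on $\PP^{n-1}$ with isolated fixed points, and one of these points is not in $\PP\Sing V(f)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), $\chi(\PP\Sing V(f))=\dim\Sing V(f)<n$. In (b), this Euler characteristic is the number of fixed points in $\PP\Sing V(f)$, which is less than $n$.
\end{proof}

\begin{example}
Let $f=\sum_{i=1}^rx_iP_i(y_1,\dots,y_m)$, where $2\le r<m$, the number $m-r$ is even, and the $P_i$ are general forms of the same degree, at least $9$. Here $n=r+m$. Scaling the variables $x_i$ defines an action on $U_f$ without fixed points, so $\chi(\PP V(f))=n$. The set $\PP\Sing V(f)$ is the disjoint union of $\PP^{r-1}$ and a smooth complete intersection of odd dimension $m-r-1$. Its Euler characteristic is at most $m<n$, so Theorem \ref{thm:ambient} applies. The singularity is not aligned, and the dimension $\max(r,m-r)$ of its singular set is arbitrarily large.
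\end{example}

\begin{corollary}
Let $X,Y\subset\C^n$ be complex analytic hypersurface germs, and let $\varphi\colon(\C^n,X,0)\to(\C^n,Y,0)$ be a subanalytic homeomorphism which is blow-spherical or bi-Lipschitz. Suppose that each irreducible component $X_j$ of $C(X,0)$ satisfies one of the following conditions:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\chi(\PP X_j)\ne n$ or $\dim\Sing X_j\le2$;
\item $\chi(\PP\Sing X_j)\ne n$ and $\deg X_j\notin\{3,4,5,7,8,9\}$.
\end{enumerate}
Then $m(X,0)=m(Y,0)$.
\end{corollary}
\begin{proof}
In both cases $\varphi$ is blow-spherical. The radial extension of $\nu_0\varphi$ is a subanalytic blow-spherical homeomorphism of $\C^n$ which sends $X_j$ onto a component $Y_j$ of $C(Y,0)$. We have $\deg X_j=\deg Y_j$ by \cite[Proposition 5.2]{S1} and \cite{S2} in case (a), and by Theorem \ref{thm:ambient} in case (b). Lemma \ref{lem:reduction} finishes the proof.
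\end{proof}

\end{document}
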